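# Greedy Spanners in the Plane Are as Hard as Orthogonal Vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

The greedy spanner of $N$ points in the plane can be computed in time $O(N^2\log N)$, and it has been open whether the exponent can be lowered. A negative answer is given under the Orthogonal Vectors conjecture, and hence under the Strong Exponential Time Hypothesis. For every fixed rational stretch $t>1$ and every $\delta>0$, time $O(N^{2-\delta})$ is ruled out, even for integer coordinates with $O(\log N)$ bits. The bound already applies to approximating the length of the longest edge within a constant factor.

The proof encodes the vectors in the decision whether an edge joins two small, distant tiles. A gadget that forces two shortest paths of a greedy spanner to cross without meeting may have other uses.

## 1 Introduction

Let $\mathcal P$ be a set of $N$ points in the plane, and let $|pq|$ be the Euclidean distance between $p$ and $q$. For $t>1$, a $t$-spanner of $\mathcal P$ is a graph in which any two points $p,q$ are joined by a path of length at most $t|pq|$. The *greedy* $t$-spanner [ADD+93] is obtained by examining the pairs in order of increasing distance, and adding $pq$ whenever no such path exists yet. It has bounded degree and weight proportional to that of a minimum spanning tree [NS07], and it is the usual benchmark for the quality of other constructions.

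We determine the exponent of its construction time, assuming the Orthogonal Vectors conjecture. A related structure appears in the work of Fürer and Kasiviswanathan [FK06] on unit ball graphs. They settle most pairs with a hierarchy of tiles and a cone argument. The one expensive step is to decide whether an edge joins two small tiles that are far apart. This is a bichromatic closest pair problem, and they show that it has the same exponent as the spanner problem. We reduce the greedy spanner of a suitable point set to a similar decision, and use a standard cone argument to control the remaining edges. The bichromatic problem that appears is high-dimensional, although the points lie in the plane.

The fastest known algorithm, due to Bose *et al.* [BCF+10], takes time $O(N^2\log N)$ for fixed $t$ and fixed dimension. Alewijnse *et al.* [ABBB13] obtained linear space and time $O(N^2\log^2N)$ by repeatedly finding a bichromatic closest pair of dilation larger than $t$. They asked whether this step can be sped up to give a subquadratic algorithm, and singled out the plane. Near-linear expected time is known for uniformly random points [ABBB14]. The approximate greedy algorithm runs in time $O(N\log N)$ but returns a different graph [GLN02].

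Greedy spanners in the plane have $O(N)$ crossings and small separators [EK20, LT21], so techniques for planar graphs might be expected to help. We show that these few crossings are enough to simulate the three-layer graph used in lower bounds for the diameter [RV13, AVW16]. The difficulty is that a reduction can choose only the points, while the greedy algorithm chooses the edges.

## 2 Preliminaries

Throughout, $t>1$ is a fixed rational number and $H$ is the greedy $t$-spanner of $\mathcal P$, with ties broken arbitrarily. A pair *precedes* another if it is examined earlier.

In the Orthogonal Vectors problem (OV) we are given sets $A,B\subseteq\{0,1\}^d$ of $n$ vectors each, and we ask whether $a\cdot b=0$ for some $a\in A$ and $b\in B$. The *OV conjecture* states that for no $\delta>0$ can this be decided in time $O(n^{2-\delta}\operatorname{poly}(d))$. It follows from the Strong Exponential Time Hypothesis [Wil05]. We assume that no vector is zero and, by appending zeros, that $d$ is sufficiently large. Hidden constants depend only on $t$, and $o(1)$ tends to zero as $d$ grows, uniformly in $n$.

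Fix $\theta\in(0,\pi/8)$ with $t(\cos2\theta-\sin2\theta)\ge1$, and let
$$\eta=\frac{\theta^2}{100},\qquad k=\min\{t-1,1\},\qquad \sigma=\sqrt{1+k^2},\qquad s=1+\frac{\sigma-1}{K}.$$
Here $K$ is an integer constant such that $K>5t$, $K\ge1+3/\eta$ and $\arccos(1/s)\le\eta/2$. Then $s\le1+\eta$ and $1<s<\sigma<t$. We use the lengths
$$\nu=d^{-4},\qquad \Delta=d^2,\qquad L=d^3,\qquad W=d^4,\qquad R=d^5,\qquad M=d^6 .$$

Each point has an *ideal* position with real coordinates, and ideal positions are at least $1/3$ apart. Its *actual* position (Section 5.1) is within $12\zeta$ of the ideal one, where $\zeta=1/\lceil100tN/\nu\rceil$. The graph $H$ is defined by the actual positions, but lengths and angles refer to the ideal ones. A pair that is shorter than another by $\nu$ precedes it.

A *route* is a sequence of points. A step of a route costs its length if it is an edge of $H$, and $t$ times its length otherwise. A *jump* is a step for which we allow the higher cost. We use two rules.

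**(R1)** If a route from $p$ to $q$ costs at most $t|pq|-\nu$ and all its steps precede $pq$, then $pq\notin H$.

**(R2)** If $pq\notin H$, then $H$ has a path from $p$ to $q$ of length at most $t|pq|+\nu$ whose edges all precede $pq$.

For the actual positions and $\nu=0$, both follow from the definition of the algorithm. After removing cycles a route has fewer than $N$ steps, so passing to ideal positions causes an error below $\nu$. Except for one tie in Section 3.1, every inequality to which we apply these rules holds with an additive margin $\Omega(1)$. We therefore omit $\nu$ from the calculations.

### 2.1 The Cone Argument and Our Results

The following property of greedy spanners is well known [NS07]. Its proof is the inductive step for Yao graphs, as in Lemma 1 of [FK06].

**Lemma 1.** *Two edges of $H$ with a common endpoint form an angle larger than $3\theta/2$.*

**Proof.** We work with actual positions. Suppose the edge $pr$ precedes the edge $pq$, and they form an angle $\alpha\le2\theta$. Then
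$$|rq|\le|pq|-(\cos\alpha-\sin\alpha)|pr|\le|pq|-|pr|/t .$$
So $rq$ precedes $pq$. When $pq$ is examined, there is already a path of length at most $|pr|+t|rq|\le t|pq|$, a contradiction. Passing to ideal positions changes the angle by $O(\zeta)$. ❑

Our points will lie on nearly parallel paths, called *wires*. Each point gets a *potential* $\varphi$, which increases along every wire edge by exactly its length. We call an edge $pq$ *slack* if
$$|\varphi(p)-\varphi(q)|\le(1-c)|pq|,$$
where $c>0$ is a sufficiently small constant. Lemma 1 makes the extra edges of $H$ steep relative to the wires, and hence slack. This lets us estimate distances in $H$ without knowing those edges. We obtain the following results.

**Reduction:** An OV instance is turned into $O(nd^9)$ points, two groups of which lie in small, distant tiles. The greedy spanner has an edge between these groups if and only if there is an orthogonal pair (Theorem 1). This statement is unconditional.

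**Exponent:** Under the OV conjecture, the exponent of the greedy $t$-spanner is exactly 2, for every rational $t>1$ and every fixed dimension at least two (Theorem 2).

## 3 Crossings in Greedy Spanners

We first build a *box* in which two wires cross. In this section lengths and potentials are measured in units of $\Delta$, and the box is centered at the origin.

**Rails and Diagonals:** The box has four horizontal *rails*, formed by the points
$$(\pm(1+z),\pm k),\qquad z=0,\tfrac1\Delta,\tfrac2\Delta,\dots,K-1 .$$
The points with $z=0$ are the *corners*. The two *diagonals* join opposite corners and have length $2\sigma$. Each wire consists of a left rail, a diagonal, and the opposite right rail. A rail point has potential $-(\sigma+z)$ on the left and $\sigma+z$ on the right. Further points, which belong to no wire, are added below.

**Surroundings:** We assume that all points outside the box are more than $5t$ from its center. We also assume that consecutive points of a rail, or of an arm in Section 3.1, are adjacent in $H$. Both assumptions are verified in Lemma 5. By the first, all paths that (R2) supplies in this section stay inside the box.

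Two observations hold for every $t$.

**(O1)** *An edge of $H$ between points of the left rails is a wire edge or is slack, and likewise on the right.* Its potential difference equals its horizontal extent. If this is nonzero, the left endpoint has a horizontal wire edge to its right, and Lemma 1 applies.

**(O2)** *Two points on opposite rails, with parameters $z+z'>0$, are examined after both diagonals. They are not adjacent if the diagonal between their rails is in $H$.* Projection onto that diagonal shows that their distance is at least $2\sigma+(z+z')/\sigma$. The route along the wire costs $2\sigma+z+z'$. Since $\sigma<t$, rule (R1) applies.

**Apexes:** Assume now that $t\le2$, so $k=t-1$. We add two *apexes* $T=(0,k+h)$ and $T'=(0,-k-h)$. With $m=\sqrt{1+h^2}$, we require
$$h>3k/2,\qquad \sigma<m<t,\qquad m+\sqrt{1+(h+2k)^2}>2t\sigma. \tag{1}$$
To find $h$, consider $h_0=\sqrt{t^2-1}\ge\sqrt3\,k$, for which $m=t$. At $h_0$ the last inequality is equivalent to $kh_0+k^2>t^2\sigma(\sigma-1)$. The left side is at least $2.7k^2$. The right side equals $t^2k^2\sigma/(\sigma+1)$, which is less than $2.4k^2$. Hence a rational $h$ slightly below $h_0$ satisfies (1).

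**Lemma 2.** *Let $t\le2$. Both diagonals are edges of $H$, and every edge of $H$ inside the box is a wire edge or is slack.*

**Proof.** We first show that each corner is adjacent to the nearer apex. Let $p$ be the upper left corner and suppose $pT\notin H$. By (R2) there is a path from $p$ to $T$ of length at most $tm$ whose edges have length at most $m$. The only points that close to $T$ are the upper corners and possibly $T'$. The left and right rails are $2>m$ apart. So the path visits $T'$, and its length is at least $m+2(k+h)>m+km=tm$, a contradiction.

Two rail points at the same height on different sides are now joined through an apex at cost $z+z'+2m<t(2+z+z')$. By (R1) they are not adjacent.

Suppose a diagonal is missing, and follow the path given by (R2) from its left corner. By the previous paragraph and (O2), the path first leaves the left rails by going to an apex or by using the other diagonal. In the first case it is longer than $2t\sigma$ by (1). In the second its length is at least $4k+2\sigma>2k\sigma+2\sigma=2t\sigma$. So both diagonals are in $H$. By (O2), no other edge joins a left rail to a right rail.

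In view of (O1) and symmetry, it remains to consider the edges at $T$. Give both apexes potential 0. An edge $TT'$ is then slack, and so are the edges to the upper corners, since $\sigma<m$. An upper rail point with $z>0$ has a route to $T$ of cost $z+m<t(1+z)$, so it is not adjacent to $T$.

A lower rail point with $z>4$ can follow its rail, jump to the corner above, and continue to $T$. This costs at most $z+2kt+m<z+kz+t=t(1+z)$, so it is not adjacent to $T$ either. For $z\le4$ its distance from $T$ is less than 7, and by (1) it is at least
$$1+z+\sqrt{25+(3.5k)^2}-5\ \ge\ 1+z+k^2 .$$
The potential difference is $\sigma+z\le1+z+k^2/2$, so such an edge is slack. ❑

### 3.1 Extension to Large Stretch

For $t>2$ we have $k=1$ and $\sigma=\sqrt2$. The apexes are replaced by longer detours.

**Arms:** Let $u\in[3t/4,7t/8]$ be a multiple of $1/\Delta$. From each corner we draw a vertical *arm*, formed by the points $(\pm1,\pm(1+z))$ for $z=1/\Delta,2/\Delta,\dots,u-1$. Their potential is $-\sigma(1-z/u)$ on the left and $\sigma(1-z/u)$ on the right. The rail and the arm at a corner are the two *branches* of a *hook*. Observation (O2) holds for opposite hooks, with the same proof.

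**Gates:** Two neighboring hooks have one pair of parallel branches at distance 2. Their two points with $z=u-1$ form a *gate*. Every other pair of points on different hooks has length exactly 2 or at least $\sqrt{4+\Delta^{-2}}$. The rounding in Section 5.1 ensures that the four gates precede all these pairs.

**Lemma 3.** *The conclusions of Lemma 2 also hold for $t>2$.*

**Proof.** A path along a hook has stretch at most $\sqrt2$, so by (R1) only consecutive points of a hook are adjacent. Each gate is in $H$ by (R2): the only other way between its ends uses the three other gates, and has length at least $6u>2t$.

Let $p,q$ lie on neighboring hooks and not form a gate. Let $w$ be the sum of the parameters $z$ of those among $p,q$ that lie outside the two parallel branches. Then $|pq|\ge2+w$. Say that a point of the parallel branches is *beyond the gate* if $z>u-1$.

If neither point is beyond the gate, the route through the gate costs at most $2u+w<t(2+w)$. If exactly one is, that route is monotone in both coordinates and costs at most $\sqrt2\,|pq|$. Thus $pq$ can be an edge only if both points are beyond the gate. They then lie on two left rails or on two right rails, and (O1) applies.

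Suppose a diagonal is missing, and cut the path given by (R2) at the corners it visits. By (O2), the only edge between opposite hooks that it can use is the other diagonal. Any other piece joins neighboring corners. It runs out to a gate or beyond, crosses, and returns, so its length is at least $2(u-1)+2=2u$. The first and last pieces are distinct and are both of this kind. The path therefore has length at least $4u\ge3t>2t\sigma$, a contradiction.

By (O2) there are no further edges between opposite hooks. On the arms and on the two horizontal gates, the ratio of potential difference to length is $\sigma/u<0.95$. On the vertical gates it is zero. ❑

## 4 Point Sets for Orthogonal Vectors

We return to the original unit of length. The wires are laid out from left to right in a strip with coordinates $(x,y)$, and we call $y$ the *height*. The strip is then bent into an inverted V, whose angle brings the stretch between its two ends very close to $t$. We write $x_p,y_p$ for the strip coordinates of $p$. Distances are always measured after bending.

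**Bending the Strip:** Let $\omega=\arccos(s/t)$. Let $\gamma$ be the unit-speed curve with $\gamma(x)=R(\sin(x/R),\cos(x/R))$ for $|x|\le R\omega$, continued along its tangents. The strip point $(x,y)$ is placed at signed distance $y$ from $\gamma(x)$ along the upward normal. Its horizontal coordinate $X$ satisfies
$$|X|=\begin{cases}(R+y)\sin(|x|/R)&\text{if }|x|\le R\omega,\\ |x|\cos\omega+(y+Y)\sin\omega&\text{if }|x|\ge R\omega,\end{cases} \tag{2}$$
where $Y=R(1-\omega\cot\omega)=\Theta(R)$. All our points have $y>-Y$, so $X$ has the sign of $x$.

The regions $x\le-R\omega$ and $x\ge R\omega$ are the *legs*. A pair is *local* if it lies on one leg, or if its heights are in $[0,2W]$ and $|x_p-x_q|\le W\sqrt d$. Bending is a rigid motion on each leg. Between the points of any other local pair, its derivative is within $O(W\sqrt d/R)=o(1)$ of a fixed rotation. So for every local pair, bending rotates the difference vector, up to relative error $o(1)$, by the rotation that takes $(1,0)$ to $\gamma'(x_p)$.

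**Columns and Lanes:** We choose a set of $x$-values, called *columns*, symmetric about 0. Each has a *scale* $\lambda$. The integers in $[0,2R]$ are columns of scale 1. They are followed by $x_0=2R,x_1,\dots,x_{2J}=D$, where
$$\lambda_j=(1+1/R)^{\min\{j,\,2J-j\}},\qquad x_{j+1}=x_j+\lambda_j ,$$
and $J$ is the least integer for which $D\ge n^2d^{16}$. Beyond $D$ the columns again have spacing and scale 1. Summing the geometric series gives
$$\lambda_j\le1+(x_j-2R)/R. \tag{3}$$
We write $\lambda(p)$ for the scale of the column nearest to $p$.

There are $d$ wires, called *lanes*, that run through the whole construction. For $|x|\le D$, lane $i$ has height $iL\lambda$ in a column of scale $\lambda$. Spreading the lanes in this way covers the distance $D$ with few points.

**Trunks and Feeders:** The region $x\le-D$ is divided into *slots* of length $M$. In an ordinary slot the height of each wire changes linearly. Unless stated otherwise it stays constant, and lane $i$ has height $iL$. In a *crossing slot*, two wires whose heights differ by $2k\Delta$ exchange heights in a box at the middle of the slot.

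Each $a\in A$ gets its own block of consecutive slots and its own wire, the *trunk*. The trunk starts at height $d-Y$, in a point called the *tip* of $a$. It rises to height 0 in its first slot, and this part is the *ramp*. It then stays at height 0 to the end of the block.

Let $g=\lceil t\rceil+3$. After the ramp, the block contains a wire called a *feeder* for each $i$ with $a_i=1$. The feeders occupy disjoint ranges of slots, and feeder $i$ runs as follows.

1. It starts at height $g$ and rises to $L/2$ in one slot, its *trunk slot*.
2. For each $j=1,\dots,i-1$ it uses three slots. It rises to $jL-2k\Delta$. It crosses lane $j$. It then rises to $(j+\frac12)L$ while lane $j$ returns to $jL$.
3. It stays at height $(i-\frac12)L$ for one slot.
4. It rises to $iL-g$ in one slot, its *lane slot*, and ends.

Idle slots are inserted so that no two ends of trunks or feeders share a slot boundary. The lanes begin one slot before the first block. The region $x\ge D$ is built from $B$ in the same way and then mirrored. Each block has $O(d^2)$ slots, so each of the two regions has length $O(nd^8)=O(\sqrt D)$. These regions are the two tiles.

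**Choosing the Points:** Outside the boxes, a wire has one point in each of its columns, called an *anchor*. The outermost rail points also count as anchors. Outside the boxes, all slopes in the strip are $O(1/d)$. So consecutive anchors whose columns are $\ell$ apart have distance $(1+o(1))\ell<s\ell$. Between them we insert a *peak*, the point above them at distance $s\ell/2$ from both. The set $\mathcal P$ consists of the anchors, the peaks and the points of the boxes. *Wire edges* join consecutive points of a wire.

**Potentials:** An anchor $p$ has potential $sx_p$, and a peak has the mean potential of its two anchors. In a box whose center has $x$-coordinate $x^*$, we add $sx^*$ to the potentials of Section 3. The definitions agree at the ends of the rails, because $\sigma+K-1=sK$.

The construction has the following properties.

**(P1)** From left to right, each wire edge increases $\varphi$ by exactly its length.

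**(P2)** Each wire edge other than a diagonal is within an angle $\eta$ of the direction of $\gamma$ at its endpoints.

**(P3)** Points on different wires are at distance $\Omega(\Delta)$, with two exceptions. A feeder approaches its trunk in its trunk slot, and its lane in its lane slot. There the distance is at least $g-1$. For $|x_p|\le D$, the distance from $p$ to the other wires is $\Omega(L\lambda(p))$.

**Lemma 4.** *Let $e(p)=|\varphi(p)-sx_p|$. Then $e(p)\le3\Delta+\lambda(p)$. If $pq$ is a local pair that is not contained in a box, then $e(p)\le\eta|pq|$.*

**Proof.** For an anchor, $e(p)=0$. A peak lies almost vertically above the midpoint of its anchors, so $e(p)=o(\lambda(p))$. Every other point is at least $\lambda(p)/3$ away from it.

Let $p$ be in a box centered at $x^*$. If $p$ is on a rail, then $e(p)=(s-1)(K\Delta-|x_p-x^*|)\le\Delta$. Otherwise $|x_p-x^*|\le\Delta$ and $e(p)\le3\Delta$.

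Now let $q$ be outside this box. If $|x_q-x^*|\ge K\Delta$, then $|pq|\ge K\Delta-|x_p-x^*|$, and the claim follows from $s-1\le\eta$ and $3/(K-1)\le\eta$. If not, then $q$ is on a third wire and $|pq|\ge L/2$. ❑

## 5 Edges of the Greedy Spanner

**Lemma 5.** *Every wire edge is in $H$, and Lemmas 2 and 3 apply to every box.*

**Proof.** Let $p,p'$ be consecutive on an arm, or consecutive on a wire but not the ends of a diagonal. By (P3), the points within distance $t|pp'|+1$ of $p$ form a single polygonal line through $pp'$. This line is nearly straight, except possibly for one right angle at the corner of a hook. So any other pair of its points, with one point on each side of the link $pp'$, is longer than $|pp'|+1/3$. The path required by (R2) cannot exist, and $pp'\in H$.

This is the second assumption of Section 3. The first holds because $K>5t$ and $\Delta=o(L)$. Lemmas 2 and 3 now supply the diagonals. ❑

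**Lemma 6.** *Let $p\in\mathcal P$, and let $q$ be a lane point with $|x_q|\le R\omega$. There is a route from $p$ to $q$ of cost at most $|\varphi(p)-\varphi(q)|+O(W)$ whose steps have length $O(W+|x_p-x_q|/R)$.*

**Proof.** We first move to a lane. If $p$ is on a ramp, we follow its trunk, jump to one of its feeders, follow the feeder, and jump to its lane. A feeder exists because no vector is zero. Both jumps have length $g$ and preserve the potential, and all other steps move the potential toward $\varphi(q)$.

Any other point that is not on a lane has height between 0 and $2W$. From it we jump a distance $O(W)$ to lane 1, changing the potential by $O(\Delta)$.

We then follow the lane to its point of potential $\varphi(q)$, and jump a distance $O(W)$ to $q$. The cost follows from (P1), and the bound on the steps from (3). ❑

Call a pair *long* if it has one point on a left ramp and one on a right ramp. By (2), its length is at least $2D\cos\omega$.

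**Lemma 7.** *Every edge of $H$ is local or long. If $a\cdot b\ne0$, then no edge joins the ramps of $a$ and $b$.*

**Proof.** Let $pq$ be a pair that is not local, with $\xi=x_q-x_p\ge0$.

**Case 1:** $x_q<R\omega/2$, or symmetrically $x_p>-R\omega/2$. We treat the first alternative. Since the pair is not local, $q$ is a lane point with $|x_q|\le R\omega$, and $\xi>W\sqrt d$. Both heights are $o(\xi)$. For $|x_p|\le D$ this follows from (3), and otherwise from $|y_p|=O(R)$.

The tangents of $\gamma$ over $[x_p,x_q]$ lie within an angle $3\omega/2$. Projecting onto its bisector gives
$$|pq|\ge(\cos(3\omega/4)-o(1))\,\xi .$$
Lemmas 4 and 6 give a route with steps of length $o(\xi)$ and cost at most $(s+o(1))\xi=(t\cos\omega+o(1))\xi$. By (R1), $pq\notin H$.

**Case 2:** $x_p\le-R\omega/2$ and $x_q\ge R\omega/2$. Define the *surplus* of a point by $S=t|X|-s|x|$. Comparing horizontal coordinates gives
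$$t|pq|\ge s\xi+S(p)+S(q). \tag{4}$$
By (2), $S=t(y+Y)\sin\omega$ on the legs. For $|x|=R\alpha$ with $\omega/2\le\alpha\le\omega$, we have $S\ge tR(\sin\alpha-\alpha\cos\omega)$. This is $\Omega(R)$, because $\sin\alpha-\alpha\cos\omega$ vanishes at 0 and increases on $[0,\omega]$. Hence $S\ge td\sin\omega$ on the ramps, and $S=\Omega(R+L\lambda)$ at the other points covered by this case.

Suppose the pair is not long. We join both points to a lane point with $x=0$ by Lemma 6. The resulting route has steps of length $o(\xi)$, and by Lemma 4 it costs at most $s\xi+O(W+\lambda(p)+\lambda(q))$. At least one of the two points is not on a ramp, and ramp points have $\lambda=1$. So the error term is $o(S(p)+S(q))$. By (4) and (R1), $pq\notin H$.

Suppose finally that $p$ and $q$ are on the ramps of $a$ and $b$, and that $a_i=b_i=1$. We follow the trunk of $a$, its feeder $i$, lane $i$, feeder $i$ of $b$, and the trunk of $b$. This needs four jumps of length $g$. The route costs $s\xi+O(1)$, and its steps have length $o(\xi)$. Since $S(p)+S(q)=\Omega(d)$, again $pq\notin H$. ❑

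**Lemma 8.** *Every local edge of $H$ is a wire edge or is slack, and has length $O(D/d)$.*

**Proof.** Wire edges and edges inside a box have length $O(\Delta+D/R)$, and Lemmas 2 and 3 cover the latter. Let $pq$ be any other local edge, with $\xi=x_q-x_p\ge0$. We claim that the direction from $p$ to $q$ differs from $\gamma'(x_p)$ by more than $\theta$.

Suppose not. By (P2) and Lemma 1, $p$ has no wire edge to its right and $q$ has none to its left, except for diagonals. So each of them is the end of a wire, or is a box point within horizontal distance $\Delta$ of the center. Wire ends lie on slot boundaries, boxes are centered in slots, and no boundary has both a left end and a right end. Thus $p$ and $q$ lie in the same tile and $\xi\ge M/3$.

We jump from $p$ to lane 1, follow it, and jump to $q$. The steps have length $O(R)$, and the cost is $s\xi+O(R)=(s+o(1))\xi$. Since $|pq|\ge\xi$ and $s<t$, this contradicts (R1). The claim follows.

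The pair is local, so the claim gives $\xi\le(\cos\theta+\eta)|pq|$. By Lemma 4,
$$|\varphi(p)-\varphi(q)|\le s\xi+2\eta|pq|\le(\cos\theta+5\eta)|pq|\le(1-\theta^2/4)|pq| .$$
So the edge is slack. The same bound on $\xi$ implies $|pq|=O(|y_p-y_q|)$. By (3), all heights are $O(R+WD/R)=O(D/d)$ in absolute value. ❑

**Lemma 9.** *$H$ has a long edge if and only if there is an orthogonal pair.*

**Proof.** If there is no orthogonal pair, Lemma 7 excludes all long edges. Conversely, suppose $H$ has no long edge. Take any $a\in A$ and $b\in B$, with tips $p$ and $q$. We show that $a\cdot b\ne0$.

The tips are anchors of height $d-Y$. By (2), their horizontal distance is $(x_q-x_p)\cos\omega+2d\sin\omega=\Omega(D)$. Their vertical distance is $\bigl||x_p|-|x_q|\bigr|\sin\omega=O(\sqrt D)$, which adds only $O(1)$ to $|pq|$. Therefore
$$t|pq|=\varphi(q)-\varphi(p)+O(d).$$
By (R2), $H$ has a path $\pi$ from $p$ to $q$ of length at most $\varphi(q)-\varphi(p)+O(d)$.

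Charge each step of $\pi$ its length minus the increase in potential. The charges sum to $O(d)$. A wire edge traversed to the right is charged 0. By Lemmas 7 and 8, every other step is charged at least $c$ times its length. So these other steps have total length $O(d)=o(\Delta)$.

This has two consequences. First, $\pi$ passes from one wire to another only between points at distance $O(d)$. By (P3), one of the two wires is a feeder. The other is its trunk, in the trunk slot, or its lane, in the lane slot. Second, the potential never falls by more than $O(d)$ along any part of $\pi$. The two end slots of a feeder differ in potential by at least $M$, so $\pi$ can travel between them only from left to right.

Feeders on the left therefore lead only from trunks to lanes, and feeders on the right only from lanes to trunks. The trunks and lanes that $\pi$ visits are thus the trunk of $a$, a single lane $i$, and the trunk of $b$. The two feeders used show that $a_i=b_i=1$. ❑

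### 5.1 Algorithmic Version

**Counting the Points:** We have $D=\Theta(n^2d^{16})$ and $J=O(R\log(nd))$. The part $|x|\le D$ therefore has $O(d^6\log(nd))$ points. The tiles have $O(nd^2)$ slots, each with $\Theta(dM)$ points. Hence $nd^7\le N=O(nd^9)$.

**Rounding:** We replace each ideal coordinate by a multiple of $\zeta$ within distance $\zeta$ of it. This requires elementary functions to $O(\log N)$ bits, and takes polylogarithmic time per point. If $t>2$, we then move the two points of every gate toward each other by $10\zeta$ each, rounding each coordinate of this displacement to the nearest multiple of $\zeta/10$. No point moves by more than $12\zeta$ in total.

A gate becomes shorter than $2\Delta$ by at least $16\zeta$. The other pairs of ideal length $2\Delta$ between hooks contain no gate point, so they change by at most $3\zeta$. The remaining pairs between hooks have ideal length at least $\sqrt{4\Delta^2+1}>2\Delta+\nu$. So the gates come first, as Section 3.1 requires.

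Multiplying by $10/\zeta$ gives integer coordinates of size $O(n^2d^{20}N)=O(N^4)$.

By Lemmas 7, 8 and 9, the longest edge has length $\Omega(D)$ before scaling if there is an orthogonal pair, and $O(D/d)$ otherwise. Since $d$ can be padded to exceed any constant, we have proved the following.

**Theorem 1.** *Fix a rational $t>1$ and a constant $C\ge1$. From an OV instance with $n$ nonzero vectors of dimension $d$ on each side, one can compute a number $\ell$ and a set of $N=O(nd^9)$ points in the plane, with integer coordinates of size $O(N^4)$, in time $O(N\operatorname{polylog}N)$. If there is an orthogonal pair, the greedy $t$-spanner of the points has an edge longer than $C\ell$. Otherwise all its edges are shorter than $\ell$. This holds for every way of breaking ties.*

### 5.2 Extension to Higher Dimensions and Ball Graphs

As in [FK06], the *exponent* of a problem is the infimum of all $\beta$ such that it can be solved in time $O(N^\beta)$.

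**Theorem 2.** *Assume the OV conjecture. For every rational $t>1$ and every fixed dimension at least two, the exponent of the greedy $t$-spanner is 2. The same holds for approximating the length of its longest edge within any constant factor.*

**Proof.** The upper bound is the $O(N^2\log N)$ algorithm of [BCF+10]. For the lower bound, place the points of Theorem 1 in a coordinate plane. An algorithm for either problem with running time $O(N^{2-\delta})$, where $0<\delta<1$, would then solve OV in time $O(n^{2-\delta}d^{18})$. ❑

The lower bound also holds for the greedy spanner of a unit disk graph, since scaling the points down makes that graph complete. In contrast, some $t$-spanner of a unit disk graph with $O(N)$ edges can be found in time $O(N\log N)$ [FK06].

## 6 Concluding Remarks

The lower bound is conditional, and it does not exclude improvements over [BCF+10] by subpolynomial factors. Our point sets have polynomial spread, and the proof needs the two tiles to be much smaller than their distance. We do not know whether the exponent remains 2 for point sets of spread $O(\sqrt N)$.
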